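# Exit times determine the ε-entropy up to an iterated logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a coding of continuous signals which is based on exit times and needs no minimum time step. For every random signal, its entropy lies between the ε-entropies at two resolutions, up to an additive term per exit. When the ratio of the resolutions exceeds $2^s$, this term is an $(s+1)$-fold iterated logarithm of the range of time scales, in place of the single logarithm in the bounds of Abel *et al.* For ratios between $2^s$ and $2^{s+1}-1$, no fixed coding achieves a smaller order. We also give conditions under which the ε-entropy has the order of the inverse mean exit time, with no logarithmic correction.

---

How much information a signal produces at a given resolution is a question that arises whenever one tries to compress, predict or classify a time series. It is answered by the ε-entropy of Shannon [1] and Kolmogorov [2], which Gaspard and Wang [3] used to compare chaotic and stochastic processes. This quantity is an infimum over all codings of the signal, whereas a measurement fixes one coding and estimates its Shannon entropy. One therefore needs to know how far a fixed coding can be from the infimum.

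In discrete time the loss is at most a constant per sample. Ziv [4] proved this for the mean square error. For a bounded error, a uniform grid loses at most one bit per sample (see Cont and Heidari [5]). Such bounds become void as the sampling time goes to zero.

Abel, Biferale, Cencini, Falcioni, Vergni and Vulpiani [6,7] proposed to sample a signal only when it has moved by a fixed amount. They wrote the entropy per unit time as the entropy per exit divided by the mean exit time $\langle t\rangle$, and obtained

$$
\frac{h^\Omega(\{k_i\})}{\langle t\rangle}\le h(\epsilon)\le\frac{h^\Omega(\{k_i\})+c(\epsilon)+\ln(\langle t\rangle/\tau)}{\langle t\rangle}. \tag{1}
$$

Here $h^\Omega(\{k_i\})$ is the entropy of the exit directions, $c(\epsilon)$ is the differential entropy of the rescaled exit time, and $\tau$ is the step used to discretize exit times. These bounds concern the entropy of one particular coding, and their gap diverges as $\tau\to0$. Rigorous estimates of the infimum exist for special processes: fractional Brownian motion [8], diffusions [9], and Lévy processes in $L^p$ norms [10]. We know of no two-sided exit-time estimate valid for arbitrary signals.

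In this letter we prove such an estimate, Eq. (6), and show that its error term has the optimal order, Eq. (11). Each doubling of the tolerated ratio of resolutions removes one more logarithm from the error, but no finite ratio makes it bounded.

Two devices are borrowed from the theory of differential privacy, where one must select a point lying between given data points. The first is a recursion on dyadic scales, due to Beimel, Nissim and Stemmer [11] and developed in [12]. The second is a hard example in which the number of points doubles at each level, due to Cohen *et al.* [13]. A doubly logarithmic information bound for learning thresholds appears in [14]. What is added here is the reduction of arbitrary signals to this selection problem, the summation over exits, and matching entropy bounds at each level of the recursion.

Let us fix the definitions. A signal is a random continuous real function $x(t)$ on $[0,T]$ with $x(0)=0$. Neither stationarity nor mixing is assumed, and discrete series are included by linear interpolation. Distances are taken in the supremum norm.

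A random variable $Y$ *resolves* $x$ to $\epsilon$ if, given $Y$, the signal lies in a set $\mathcal B_Y$ of diameter at most $\epsilon$. In other words, $Y$ reproduces $x$ within $\epsilon/2$ at all times. The ε-entropy and its rate are

$$
\mathcal H(\epsilon)=\inf_Y I(x;Y),\qquad h(\epsilon)=\limsup_{T\to\infty}\frac{\mathcal H(\epsilon)}{T}, \tag{2}
$$

where $I$ is the mutual information and $Y$ runs over such variables. A *code* of resolution $\epsilon$ is a countable partition of the space of signals into cells of diameter at most $\epsilon$. Restricting the infimum to codes gives the other usual definition, and everything below holds for both.

Given $Y$, let $x'$ be a second signal drawn independently from the same conditional law. Then $x'$ has the law of $x$, it belongs to $\mathcal B_Y$, and every discrete function $Z$ of $x$ satisfies

$$
H(Z)=I(Z;Y)+H(Z|Y)\le I(x;Y)+H(Z|Y,x'). \tag{3}
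$$

For a threshold $\delta$, put $T_0=0$ and let $T_i$ be the first time after $T_{i-1}$ at which $|x-x(T_{i-1})|=\delta$. The exit time is $t_i=T_i-T_{i-1}$, the direction is $k_i=\pm1$, and $N=N(\delta)$ counts the exits in $[0,T]$. The staircase $\xi(t)=k_1+\dots+k_i$, for $T_i\le t<T_{i+1}$, satisfies $|x-\delta\xi|<\delta$. Ref. [6] uses $\delta=\epsilon/2$.

A simple example shows why the exit record cannot be used as it stands. Take $0<\eta<\delta$, independent variables $\sigma_j$ uniform on $[-1,1]$, and

$$
x(t)=(\delta+\eta\sigma_j)\sin\pi t,\qquad j\le t\le j+1. \tag{4}
$$

All realizations lie within $\eta$ of one periodic function, so $h(2\delta)=0$. However, half-period $j$ produces a pair of exits exactly when $\sigma_j\ge0$, and the first of them occurs at a continuously distributed instant. The entropy of the discretized record therefore diverges as $\tau\to0$.

The directions carry entropy as well. Each pair is $(+,-)$ or $(-,+)$ according to the parity of $j$, and this parity changes between successive pairs independently with probability $2/3$. Hence even the lower bound in (1) fails for the infimum (2).

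Our remedy is to record only large excursions, and to date each of them by an instant which is insensitive to small deformations of the signal. Choose integers $s\ge1$ and $a\ge2$, and set

$$
\epsilon=(a-1)\delta,\qquad \epsilon_*=(2^sa+2)\delta,\qquad m=2^sa+1,\qquad n=m-a. \tag{5}
$$

The ratio $\epsilon_*/\epsilon$ decreases to $2^s$ as $a$ grows. Choose also a positive number $\bar N\ge EN$ and put $\theta=T/\bar N$. The natural choice is $\bar N=EN$, for which $\theta=\langle t\rangle$.

We shall construct a code $Z$, depending only on $\delta,a,s,\theta$, with the following property. *For every signal with $EN\le\bar N$,*

$$
\mathcal H(\epsilon_*)\le H(Z)\le\mathcal H(\epsilon)+\bar N\,\Phi+3, \tag{6}
$$

*where*

$$
\Phi=6+s\ln(3n)+\ln\!\big[2+L^{(s-1)}(2n\Lambda)\big],\qquad \Lambda=\frac1{\bar N}E\sum_{i=1}^N\ln^+\frac{\theta}{t_i}. \tag{7}
$$

Here $L(u)=1+\log_2(1+u)$, a superscript in parentheses denotes iteration, $L^{(0)}$ is the identity, and $\ln^+=\max(\ln,0)$.

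No time step appears in (7), and $\Lambda$ can be finite even when arbitrarily short exits occur. If no exit is shorter than $\tau$, then $\Lambda\le\ln(\theta/\tau)$, and for large $\theta/\tau$

$$
\Phi\le\ln^{(s+1)}(\theta/\tau)+O(1).
$$

For instance, take the threshold of Ref. [6] ($a=3$) and $s=1$. When $\langle t\rangle$ and $\Lambda$ have limits as $T\to\infty$, the entropy rate $h^Z=\limsup H(Z)/T$ obeys

$$
h(4\epsilon)\le h^Z\le h(\epsilon)+\frac{11+\ln(1+\Lambda)}{\langle t\rangle}. \tag{8}
$$

Let us describe the code. A *crossing* is a pair of indices $i<i'$ such that $|\xi(T_{i'})-\xi(T_i)|=m$ and all intermediate values of $\xi$ lie strictly between these two. The crossings are determined by the directions alone. Each index starts at most one, so there are at most $N$ of them.

The *ladder times* of a crossing are $z_1<\dots<z_n=T_{i'}$, where $z_p$ is the first time after $T_i$ at which $|\xi-\xi(T_i)|=a+p$. If $|\xi(v')-\xi(v)|\ge m$ for some $v<v'$, then a minimal range of indices with variation $m$ gives a crossing with $[z_1,z_n]\subset(v,v']$.

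We cut the time axis at all multiples of $\theta$. For each crossing whose interval $[z_1,z_n]$ contains no such multiple, we add one cut in that interval, by the rule given below. On each resulting piece, taken closed on the left, $\xi$ oscillates by at most $m-1$.

Define $Z(t)$ as the minimum of $\xi$ on the piece containing $t$. Then $\delta(Z-1)<x<\delta(Z+m)$, so the step function $Z$ fixes the signal within a set of diameter $(m+1)\delta=\epsilon_*$. The cuts will be dyadic multiples of $\theta$, so $Z$ has countably many values. This proves the left inequality in (6).

The cut is selected by a recursion on lists of numbers. Two lists of equal length are *$w$-close* if their counting functions $F(u)$, the number of entries not exceeding $u$, differ by at most $w$ for all $u$. This relation is preserved when all entries change sign. A dyadic interval of scale $j$ is an interval $[2^jl,2^j(l+1))$ with integer $l$.

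Two kinds of list occur. The first consists of ladder times in units of $\theta$, which are distinct and lie in one dyadic interval of scale $0$. The second consists of nonnegative integers, possibly repeated, and for it only scales $j\ge0$ are allowed.

Let $z$ have length $n'$, with $1\le w<n'\le n$. For $w<p\le n'$, let $\ell_p$ be the smallest allowed scale at which some dyadic interval contains at least $p$ entries. The $\ell_p$ are finite and nondecreasing in $p$. They are nonpositive for the first kind of list and nonnegative for the second. The *reduced list* $z^\downarrow$ consists of the $n'-w$ integers $|\ell_p|$. It has three properties.

(a) *If two lists of the same kind are $w$-close, their reduced lists are $2w$-close.* Let $G(j)$ be the largest number of entries in a dyadic interval of allowed scale $j$. It differs by at most $2w$ between the two lists, and the number of $p$ with $\ell_p\le j$ is $\max(G(j)-w,0)$.

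(b) *An integer between the extremes of $z^\downarrow$ yields a point between the extremes of $z$.* Restoring its sign gives a scale $j$ with $\ell_{w+1}\le j\le\ell_{n'}$. Let $Q$ be the leftmost dyadic interval of scale $j$ with more than $w$ entries. Select the first of its left end, midpoint and right end which lies in $[\min z,\max z]$.

Such a point exists. For an integer list with $j=0$, the left end is itself an entry. Otherwise some half of $Q$ contains an entry, but not all entries because $j-1<\ell_{n'}$, and one end of that half qualifies. For integer lists the selected point is an integer.

(c) *In a family of pairwise $w$-close lists, at most $3n$ points can be selected for a given $j$.* The maximum $\bar F$ of the counting functions is nondecreasing and takes integer values between $0$ and $n$. If $Q=[u,v)$ contains more than $w$ entries of a member, then

$$
\bar F(v-)\ge F(v-)>F(u-)+w\ge\bar F(u-).
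$$

Thus $\bar F$ increases across $Q$, which can happen for at most $n$ disjoint intervals.

Starting from the ladder times, we reduce $s$ times, with $w=a,2a,\dots,2^{s-1}a$. After $i$ reductions the length is $(2^s-2^i)a+1$. Every step is therefore allowed, and a single integer $\lambda$ remains at the end.

Applying (b) $s$ times, starting from $\lambda$, gives the cut in $[z_1,z_n]$. By (a) and (c), within a family of $a$-close ladder lists the cut takes at most $(3n)^s$ values once $\lambda$ is known.

Let us now prove the right inequality in (6). Let $Y$ resolve $x$ to $\epsilon$. The staircases of two signals in $\mathcal B_Y$ differ by less than $\epsilon/\delta+2=a+1$, hence by at most $a$. By (3) it suffices to bound $H(Z|Y,x')$. We describe $Z$ in four steps.

First, list the exits of $x$ and $x'$ in chronological order, with those of $x'$ first in case of a tie. Write $k_i$ for an exit of $x$ and $0$ for an exit of $x'$. The resulting word $S$ has three letters and mean length at most $2\bar N$. Adding an end marker shows that $H(S)\le(2\bar N+1)\ln4$.

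Given $Y$, $x'$ and $S$, all remaining candidates for $x$ have the same directions, hence the same crossings $(i,i')$. We claim that *their ladder lists for a given crossing are pairwise $a$-close.*

By symmetry, take the crossing upward, and measure all staircases from its starting level. Let $c$ be the first exit of $x'$ strictly after $T_i$. It is determined by $x'$ and $S$, so it is common to all candidates. A candidate's staircase equals $0$ at $T_i$ and $2a+1$ at $z_{a+1}$. The staircase of $x'$ is therefore at most $a$ at the first instant and at least $a+1$ at the second, so $T_i<c\le z_{a+1}$.

For $u<c$, every candidate thus has $0\le F(u)\le a$. For $u\ge c$ we use

$$
F(u)=\min\Big\{n,\ \max\Big(\max_{[T_i,u]}\xi-a,\ 0\Big)\Big\}. \tag{9}
$$

Take two candidates $\xi_1,\xi_2$. Between its starting instant and $c$ we have $\xi_1\le2a$, and from $c$ on we have $\xi_1\le\xi_2+a$. Hence

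$$
F_1(u)\le\min\Big\{n,\ \max\Big(a,\ \max_{[c,u]}\xi_2\Big)\Big\}\le F_2(u)+a,
$$

which proves the claim.

Second, attach to each crossing a label $l$. It equals $0$ if $[z_1,z_n]$ contains a multiple of $\theta$, and $1+\lambda$ otherwise. In the second case let $d$ be the largest entry of the first reduced list, and in the first case put $d=0$. Reducing an integer list with maximum $u$ gives entries at most $\lceil\log_2(1+u)\rceil\le L(u)$. So $l\le f(d)$, with $f=1+L^{(s-1)}$.

When $l>0$, two ladder times lie in an interval of length $2^{-d}\theta$. If the later one is $T_j$, then $d\le\log_2(\theta/t_j)$. Moreover, a given $T_j$ is a ladder time of at most $n$ crossings. Indeed, the direction of such a crossing is $k_j$, its starting level has $n$ possible values, and it starts at the last exit index before $j$ with that level. Therefore

$$
E\sum_{\rm crossings}d\le\frac{n\bar N\Lambda}{\ln2}\le2n\bar N\Lambda. \tag{10}
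$$

We may assume that $\Lambda$ is finite. The function $f$ is positive, increasing and concave, so its tangent at $2n\Lambda$ has nonnegative slope and intercept. Bounding $f$ by this tangent and using (10) gives $E\sum l\le\bar N\mu$, with $\mu=f(2n\Lambda)$. The geometric law of mean $\mu$ assigns to $l$ a description length at most $\ln(1+\mu)+l/\mu$. Given $S$, the labels therefore have entropy at most $\bar N[1+\ln(1+\mu)]$.

Third, by the claim and the count following (c), the cuts cost at most $\bar Ns\ln(3n)$ once the labels are known.

Fourth, there are $P\le N+\bar N+1$ pieces. The minimum on each is a value $\xi(T_j)$, and the indices $j$ can be taken nondecreasing from piece to piece. There are at most $\binom{N+P}{P}\le2^{N+P}$ such sequences, so the minima cost at most $(3\bar N+1)\ln2$.

The four contributions add up to

$$
\bar N\,[\,1+7\ln2+s\ln(3n)+\ln(1+\mu)\,]+3\ln2\le\bar N\Phi+3.
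$$

Taking the infimum over $Y$ completes the proof of (6).

It is natural to ask whether a better code could remove the iterated logarithm. Fix a ratio $r$ with

$$
2^s<r<\nu\equiv2^{s+1}-1,
$$

and take $a$ so large that $\epsilon_*\le r\epsilon$. Consider all random signals with at most $\bar N$ exits at threshold $\delta$, none shorter than $\theta/M$. The smallest excess per exit that a fixed code can guarantee is

$$
\mathcal E=\frac1{\bar N}\inf_Z\ \sup_x\ [H(Z)-\mathcal H(\epsilon)],
$$

where $Z$ runs over all codes of resolution $r\epsilon$, whether or not they use exit times. *For all $\bar N\ge\nu(a-1)$ and all sufficiently large $M$,*

$$
\frac{\ln^{(s+1)}M}{24\,\nu\,(a-1)}\le\mathcal E\le\ln^{(s+1)}M+C. \tag{11}
$$

*The constant $C$ and the required size of $M$ depend only on $s$ and $a$.*

The upper bound is (6) with $\Lambda\le\ln M$. The lower bound will hold for every $r<\nu$. Its proof uses a standard consequence of the data-processing inequality (see, e.g., [14]). If an event has probability at most $\eta$ when two variables $A$ and $q$ are made independent given $Y$, then its true probability is at most

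$$
\frac{I(A;q|Y)+\ln2}{\ln(1/\eta)}. \tag{12}
$$

Fix an integer $K\ge\max(256,4s+1)$ and put $B=\lceil e^{K^3}\rceil$. For $i=0,\dots,s$ we construct a random pair $(Y,z)$, where $z$ is an increasing list of $2^{i+1}-1$ integers. The variable $Y$ determines integers $1\le\alpha\le\beta\le D_i$ such that all entries lie in $[\alpha,\beta]$. Any two lists compatible with the same $Y$ interlace, meaning that $z_p<z'_{p+1}$ for all $p$.

A *guess* is an integer $q$ computed from $z$ and from randomness independent of $(Y,z)$. It *misses* if it falls outside $[\alpha,\beta]$. We show by induction that

$$
I(z;q|Y)\le\tfrac12\ln K\quad\Longrightarrow\quad P(q\text{ misses})\ge\frac1{4K}-\frac{i}{K^2}. \tag{13}
$$

For $i=0$, let $Y=\alpha$ be uniform on $\{1,\dots,K^2\}$, let $\beta=\alpha+K-1$, and let $z$ be uniform on $\{\alpha,\dots,\beta\}$. We take $D_0=2K^2$. By (12), $P(q=z)\le5/8$. The event $K\le z\le K^2$ fails with probability at most $2/K\le1/8$.

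Given any $z$ in that range, $\alpha$ is uniform on $K$ values and independent of $q$. If $q\ne z$, one of the two extreme values of $\alpha$ makes $q$ miss. The probability of a miss is thus at least $1/(4K)$.

To pass from $i$ to $i+1$, draw an independent integer $u$, uniform in $[2B^{D_i},3B^{D_i})$. The new list $\tilde z$ consists of $u$ and all the numbers $u\pm B^{z_p}$. Put

$$
v=B^\alpha\lfloor u/B^\alpha\rfloor,\qquad \tilde Y=(Y,v),\qquad \tilde\alpha=v-B^\beta,\qquad \tilde\beta=v+2B^\beta,\qquad D_{i+1}=5B^{D_i}.
$$

The entries lie in $[\tilde\alpha,\tilde\beta]\subset[1,D_{i+1}]$. For two lists with the same $\tilde Y$, the centres differ by less than $B^\alpha$. On the other hand, each offset from the centre in one list exceeds the preceding offset in the other by at least $B^\alpha$. Hence the new lists interlace.

Let $\tilde q$ be a guess with $I(\tilde z;\tilde q|\tilde Y)\le\frac12\ln K$. Define $q$ as the integer nearest to $\log_B|\tilde q-u|$, with $q=0$ if $\tilde q=u$. This is a guess for $z$, since $u$ is independent of $(Y,z)$. As $\tilde z$ is equivalent to $(u,z)$, the chain rule gives

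$$
I(\tilde z;\tilde q|\tilde Y)=I(u;\tilde q|\tilde Y)+I(z;\tilde q|Y,u)\ge I(u;\tilde q|\tilde Y)+I(z;q|Y). \tag{14}
$$

Both terms on the right are therefore at most $\frac12\ln K$.

If $\tilde q$ does not miss, then $|\tilde q-u|\le2B^\beta$, so $q\le\beta$. In that case $q$ can miss only if $|\tilde q-u|\le B^{\alpha-1/2}$. Given $\tilde Y$, the centre $u$ is uniform on $B^\alpha$ consecutive integers. For a conditionally independent $\tilde q$, the last event would thus have probability at most $3B^{-1/2}$. By (12), its true probability is at most $2\ln K/K^3\le K^{-2}$. It follows that

$$
P(\tilde q\text{ misses})\ge P(q\text{ misses})-K^{-2},
$$

which proves (13). At stage $s$ the right side of (13) is positive. Hence every guess that never misses has $I(z;q|Y)>\frac12\ln K$.

The recursion gives $\ln D_1\le3K^5$ and $\ln D_{i+1}\le D_i^2$ for $i\ge1$. Consequently $\ln^{(s+1)}D_s\le5\ln K+O(1)$. Take the largest $K$ with $D_s\le M$. Then $\ln K\ge\frac16\ln^{(s+1)}M$ for large $M$.

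It remains to turn lists into signals. Divide $[0,T]$ into $J=\lfloor\bar N/(\nu(a-1))\rfloor$ equal blocks, and each block into $D_s$ equal slots. For each block $b$ draw an independent pair $(Y^b,z^b)$ from stage $s$. Let the signal rise linearly by $\epsilon$ in each of the $\nu$ slots listed in $z^b$, and stay constant otherwise.

This signal has $J\nu(a-1)\le\bar N$ exits, each lasting at least $T/(JD_s(a-1))\ge\theta/M$. By interlacing, all signals with the same $\mathbf Y=(Y^1,\dots,Y^J)$ lie in a set of diameter at most $\epsilon$.

Let $Z$ be a code of resolution $r\epsilon<\nu\epsilon$. Define $q^b$ as the smallest value of $z^b_\nu$ among the signals of this family in the cell $Z$. Every such signal satisfies $z^b_1\le q^b\le z^b_\nu$. Otherwise one member would complete its rise in block $b$ before another began, and they would differ by $\nu\epsilon$.

Thus $q^b$ is a guess that never misses, with the other blocks supplying its randomness. Independence of the blocks gives, as in the Wyner–Ziv converse [15],

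$$
H(Z|\mathbf Y)\ge\sum_bI(z^b;Z|\mathbf Y)\ge\sum_bI(z^b;q^b|Y^b)\ge\frac J2\ln K.
$$

For some value of $\mathbf Y$, the conditioned signal therefore has $H(Z)\ge\frac J2\ln K$, while $\mathcal H(\epsilon)=0$. Since $J\ge\bar N/(2\nu(a-1))$, this proves (11).

The estimate (6) is most informative when the entropy per exit is large. For self-affine signals, such as those of Ref. [6], it is of order one. We therefore add two simpler bounds which cover this regime and take the place of the two sides of (1). *With the convention $t_0=T$, every signal satisfies*

$$
\mathcal H(3\delta)\le E\sum_{i=1}^{N(\delta)}\Big(5+2\Big|\ln\frac{t_i}{t_{i-1}}\Big|\Big)+\ln3. \tag{15}
$$

We round the exit instants to dyadic numbers, as in [10], but specify each precision relative to the previous one. Let $g_i$ be the largest number of the form $2^jT$, with integer $j$, not exceeding $t_i$. Let $u_i\in(T_{i-1},T_i]$ be the largest multiple of $g_i$ not exceeding $T_i$, and put $u_0=0$.

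The staircase vanishes before $u_1$. From $u_i$ until the next such instant it takes only the values $\xi(T_{i-1})$ and $\xi(T_i)$. Hence the sequence $(k_i,u_i)$ is a code of resolution $3\delta$.

Each direction, and the end marker, costs $\ln3$. The integer $e_i=\log_2(g_i/g_{i-1})$ costs $\ln3+|e_i|\ln2$ under the law $2^{-|e|}/3$. Since $0<u_i-u_{i-1}<2g_i+g_{i-1}$, there remain at most $4\cdot2^{|e_i|}$ choices for $u_i$. Finally, $|e_i|\ln2\le\ln2+|\ln(t_i/t_{i-1})|$. Adding these costs and using $\ln144<5$ gives (15).

For the lower bound, the failure in example (4) is repaired by shifting the grid at random. Let $U$ be uniform on $[0,1)$ and independent of the signal. Let $W$ list the levels of $\Delta(\mathbb Z+U)$ visited by $x$, with consecutive repetitions deleted. Apart from its first entry, $W$ is the sequence of exit directions on that grid. *For $\Delta\ge4\epsilon$, every signal satisfies*

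$$
\mathcal H(\epsilon)\ge H(W|U)-\frac{3\epsilon}{\Delta}\,EN(\Delta/4)-3. \tag{16}
$$

Take $(x,Y,x')$ independent of $U$. By (3), it suffices to bound $H(W|x',U)$. Surround each level $b$ by the strip $[b-\epsilon,b+\epsilon]$, and start a new stage whenever $x'$ enters a strip other than the last one it visited. Before the first stage, $x$ visits no level. During the stage belonging to $b$, it can visit only $b$. Thus $W$ is determined by one bit per stage, and this bit is forced if $x'$ takes both values $b\pm\epsilon$ during the stage.

Consider an unforced stage other than the first and the last, entered, say, from below. It must end in the strip below. The first instant at which $x'$ attains its maximum in this stage is then a *peak*, in the following sense. Going backward in time, $x'$ drops by $\Delta/2$ before returning to this height. Going forward, it drops by $\Delta/2$ before exceeding it.

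This definition does not involve $U$. Between two peaks $x'$ varies by at least $\Delta/2$, as one sees by starting from the lower peak, or from the later one if they are equal. So $x'$ makes an exit at threshold $\Delta/4$ between them, and the mean number of peaks is at most $1+EN(\Delta/4)$.

Each peak lies in a strip with probability $2\epsilon/\Delta$, and the same count applies to troughs. The mean number of unforced bits is therefore at most $2+(4\epsilon/\Delta)[1+EN(\Delta/4)]$. Multiplying by $\ln2$ gives (16).

As an application, we can say when the rule $h(\epsilon)\sim1/\langle t\rangle$ of Refs. [6,7] holds with no logarithmic factor. Write $\langle t(\delta)\rangle=\lim_{T\to\infty}T/EN(\delta)$, and suppose that over a range of thresholds $\delta$ three conditions hold:

- The average over exits of $|\ln(t_i/t_{i-1})|$ is asymptotically at most $\Gamma$.
- The mean exit time satisfies $\langle t(4\delta)\rangle\le A\langle t(\delta)\rangle$.
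- The entropy rate of $W$ given $U$, at spacing $\delta$, is at least $\sigma/\langle t(\delta)\rangle$ with $\sigma>0$.

Choose an integer $j\ge1$ with $4^j\ge6A/\sigma$. If the range contains $[\epsilon/4,4^j\epsilon]$, then (15) with $\delta=\epsilon/4$ and (16) with $\Delta=4^j\epsilon$ give

$$
\frac{\sigma}{2A^j\,\langle t(\epsilon)\rangle}\le h(\epsilon)\le\frac{A\,(5+2\Gamma)}{\langle t(\epsilon)\rangle}. \tag{17}
$$

Brownian motion satisfies the conditions with $A=16$ and $\sigma=\ln2$, and one recovers the known order $\epsilon^{-2}$. The conditions require neither Gaussianity nor self-similarity. They also allow strongly intermittent exit times, since only neighbouring ones are compared.

To conclude, one explicit exit-time code brackets the ε-entropy of every continuous scalar signal, with an error per exit that is an iterated logarithm of the range of time scales. For a ratio of resolutions $2^s<r<2^{s+1}-1$, the optimal number of iterations is exactly $s+1$.

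Two limitations remain. In the intervals $2^s-1\le r\le2^s$, with $s\ge2$, our bounds differ by one iteration, and for $r\le2$ we have no upper bound. Also, the worst-case signal in (11) depends on the code and on $T$, so the result does not rule out schemes that learn a fixed stationary signal as $T\to\infty$. The constants have not been optimized, and no numerical tests are reported.

---

[1] C. E. Shannon, Bell Syst. Tech. J. **27**, 379 and 623 (1948).

[2] A. N. Kolmogorov, IRE Trans. Inf. Theory **2**, 102 (1956).

[3] P. Gaspard and X.-J. Wang, Phys. Rep. **235**, 291 (1993).

[4] J. Ziv, IEEE Trans. Inf. Theory **31**, 344 (1985).

[5] R. Cont and M. Heidari, *Deterministic causal quantization with bounded error: adaptive reconstruction and entropy bounds*, arXiv:2610.35933 (2026).

[6] M. Abel, L. Biferale, M. Cencini, M. Falcioni, D. Vergni and A. Vulpiani, *An exit-time approach to ε-entropy*, arXiv:chao-dyn/9912007 (1999).

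[7] M. Abel, L. Biferale, M. Cencini, M. Falcioni, D. Vergni and A. Vulpiani, *Exit-times and ε-entropy for dynamical systems, stochastic processes, and turbulence*, arXiv:nlin/0003043 (2000).

[8] S. Dereich and M. Scheutzow, Electron. J. Probab. **11**, 700 (2006).

[9] S. Dereich, *The coding complexity of diffusion processes under supremum norm distortion*, Stochastic Process. Appl. **118**, 917 (2008).

[10] F. Aurzada and S. Dereich, *The coding complexity of Lévy processes*, arXiv:0707.3040 (2007).

[11] A. Beimel, K. Nissim and U. Stemmer, *Private learning and sanitization: pure vs. approximate differential privacy*, Proc. APPROX-RANDOM (2013).

[12] M. Bun, K. Nissim, U. Stemmer and S. Vadhan, *Differentially private release and learning of threshold functions*, Proc. FOCS (2015).

[13] E. Cohen, X. Lyu, J. Nelson, T. Sarlós and U. Stemmer, *Õptimal differentially private learning of thresholds and quasi-concave optimization*, arXiv:2211.06387 (2022).

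[14] R. Bassily, S. Moran, I. Nachum, J. Shafer and A. Yehudayoff, *Learners that use little information*, arXiv:1710.05233 (2017).

[15] A. D. Wyner and J. Ziv, IEEE Trans. Inf. Theory **22**, 1 (1976).
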